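\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\RR}{\mathbb R}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\pa}{\partial}

\begin{document}

\title[Almkvist polynomials and Lefschetz properties]{Almkvist polynomials,
rings of relative coinvariants, and the failure of the Lefschetz property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

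All algebras below are commutative and are defined over a field $\kk$ of
characteristic zero. The letters $m\ge 2$ and $n\ge 1$ denote integers.

The {\it Almkvist polynomial}
\[
  H_{m,n}(q)=\prod_{i=1}^n\frac{1-q^{mi}}{1-q^i}
\]
enumerates the partitions whose parts are at most $n$ and occur fewer than $m$
times each. It is unimodal for $m=2$. This was shown by J.W.B.\,Hughes with the
help of Lie algebras \cite{Hu}, and by R.\,Stanley with the help of the hard
Lefschetz theorem \cite{St}. G.\,Almkvist conjectured that $H_{m,n}$ is
unimodal whenever $m$ is even or $n\ge 11$, and he proved this for $m\le 20$
and $m=100,101$ \cite{Al}. The general case was settled recently by J.\,Mao,
W.\,Shi, and B.-X.\,Zhu \cite{MSZ}.

There is a natural candidate for an algebraic explanation of this unimodality.
Let $e_1,\dots,e_n$ be the elementary symmetric polynomials in $x_1,\dots,x_n$,
and put
\[
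  A(m,n)=\kk[e_1,\dots,e_n]\big/
  \bigl(e_i(x_1^m,\dots,x_n^m):\ 1\le i\le n\bigr).
\]
This is the ring of relative coinvariants of the pair of reflection groups
$S_n\subset G(m,1,n)$. It is a complete intersection with Hilbert polynomial
$H_{m,n}$, and $A(2,n)$ is the cohomology ring used by Stanley. The first four
of the following conjectures go back to C.\,McDaniel, S.\,Chen, A.\,Iarrobino,
and P.\,Macias Marques \cite{MCIM}, and the fifth is due to N.\,Abdallah and
McDaniel. All but (C4) are collected in \cite[Conjecture\,1.2]{AM}. The
terminology is explained in Section~1.
\begin{itemize}
\item[(C1)] $A(m,n)$ has the strong Lefschetz property for every $m$ and all
  large $n$, namely for $n\ge 11$.
\item[(C2)] If $m$ is even, the same holds for all $n$.
\item[(C3)] $A(m,n)$ always has the Lefschetz property with respect to its
  Hilbert function.
\item[(C4)] $A(m,n)$, and indeed every ring of relative coinvariants, contains
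  an element of strong Lefschetz Jordan type.
\item[(C5)] If $m$ is even, $A(m,n)$ satisfies the complex Hodge--Riemann
  relations.
\end{itemize}
The closest earlier work is \cite{AM}, where (C2), (C3), and (C5) are proved
for $n=2$. For odd $m$ the algebra $A(m,2)$ is not strong Lefschetz, but its
Hilbert function is not unimodal either. The conjectures predict that the two
defects disappear together.

Our main result is that (C1), (C3), and (C4) are false. Suppose that $m$ is odd
and $n$ is even. We show that $A(m,n)$ never has the strong Lefschetz property.
For $n\ge 12$ it also lacks the weak Lefschetz property and the properties
asserted in (C3) and (C4). The same conclusions hold for {\it every\/} graded
complete intersection with Hilbert polynomial $H_{m,n}$. Thus, in these cases,
no complete intersection with a Lefschetz element can account for the
unimodality. The reason is that the quotient by all elements of odd degree is
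again a complete intersection, and that its socle lies above the middle degree
of the original algebra. Gorenstein duality then produces elements below the
middle degree that are killed by every linear form.

We also prove that this failure cannot be seen in bounded degree. Fix $m$ and
$i$. Then the $i$-th Lefschetz map of $A(m,n)$ is bijective for all large $n$,
and we compute the signature of the associated quadratic form. The answer
refutes (C5), and it shows that no other choice of signs can repair it.
Conjecture (C2) is obtained here only in this bounded range. In full it remains
open, as does (C1) when $m$ is even or $n$ is odd.

Section~1 fixes the terminology. In Section~2 we derive an obstruction to the
Lefschetz properties that depends only on the Hilbert polynomial, and in
Section~3 we apply it to Almkvist polynomials. Section~4 expresses the Poincar\'e
pairing of $A(m,n)$ through a Wronskian and determines its asymptotics. The
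Lefschetz forms of fixed degree are treated in Section~5.

\section{Generalities on Lefschetz properties}

By a {\it complete intersection\/} we mean a finite-dimensional graded algebra
\[
  A=\kk[z_1,\dots,z_l]/(f_1,\dots,f_l),
\]
where $z_i$ has degree $a_i>0$ and $f_i$ is homogeneous of degree $b_i>0$. The
$a_i$ need not be equal to $1$. The $f_i$ form a regular sequence. Hence,
writing $h_j=\dim A_j$, we have
\begin{equation}\label{hilb}
  H(q):=\sum_j h_jq^j=\prod_{i=1}^l\frac{1-q^{b_i}}{1-q^{a_i}} .
\end{equation}
We call $H$ the {\it Hilbert polynomial\/} of $A$, and $d=\deg H$ the {\it socle
degree}. The algebra $A$ is Gorenstein. That is, $h_d=1$, and if $\int$ is a
nonzero linear form on $A$ vanishing on all $A_j$ with $j<d$, then the pairing
$(u,v)\mapsto\int uv$ is non-degenerate. Such a linear form is called an {\it
orientation}. In particular, $h_j=h_{d-j}$.

\begin{lemma}\label{dual}
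If $J\subset A$ is a homogeneous ideal, then
$\dim(\Ann J)_j=\dim (A/J)_{d-j}$ for all $j$.
\end{lemma}

\begin{proof}
Suppose that $u$ is orthogonal to $J$ and that $v\in J$. Then $uv$ is orthogonal
to $A$, whence $uv=0$. So $\Ann J$ is the orthogonal complement of $J$.
\end{proof}

\begin{definition}[cf.\ \cite{AM,MCIM}]
We say that $A$ has
\begin{itemize}
\item the {\it strong Lefschetz property\/} (SLP) if, for some $\ell\in A_1$,
  all maps $\ell^{d-2i}:A_i\to A_{d-i}$ with $i\le d/2$ are bijective;
\item the {\it weak Lefschetz property\/} (WLP) if, for some $\ell\in A_1$, all
  maps $\ell:A_i\to A_{i+1}$ have maximal rank;
\item the {\it Lefschetz property with respect to its Hilbert function\/} (HLP)
  if, for some $\ell\in A_1$ and all $i\le d/2$, the map
  $\ell^{d-2i}:A_i\to A_{d-i}$ has rank $\min\{h_i,h_{i+1},\dots,h_{d-i}\}$.
\end{itemize}
An element $z$ of the maximal ideal, not necessarily homogeneous, is of {\it
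strong Lefschetz Jordan type\/} if the Jordan blocks of multiplication by $z$
have sizes
\[
  \beta_c=\#\{j\mid h_j\ge c\},\qquad 1\le c\le \max_j h_j .
\]
\end{definition}

Now let $\kk=\RR$, and fix an orientation and an element $\ell\in A_1$. For
$i\le d/2$, the {\it Lefschetz form\/} on $A_i$ and the {\it primitive
subspace\/} are
\[
  Q_i(u,v)=\int \ell^{d-2i}uv,\qquad
  P_i=\{u\in A_i\mid \ell^{d-2i+1}u=0\}.
\]
The {\it complex Hodge--Riemann relations\/} of \cite{AM} require that $P_i=0$
for odd $i$, and that $(-1)^{i/2}Q_i$ be positive definite on $P_i$ for even $i$.

\section{An obstruction attached to a root of unity}

Let $A$ be a complete intersection and let $r\ge 2$ be an integer. There is a
unique way to write $H(q)=\prod_{j\ge1}(1-q^j)^{c_j}$ with integers $c_j$, almost
all zero. Set
\[
  H^{(r)}(q)=\prod_{r\mid j}(1-q^j)^{c_j},\qquad d_r=\sum_{r\mid j}jc_j .
\]
Both depend only on $H$. Let $J_r\subset A$ be the ideal generated by all $A_j$
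with $r\nmid j$. Discarding the generators whose degrees are not divisible by
$r$ is a familiar device from Springer's theory of regular elements \cite{Sp}.

\begin{proposition}\label{quot}
Suppose that $H$ does not vanish at the primitive complex $r$-th roots of unity.
Then
\begin{itemize}
\item[\sf (i)] $A/J_r$ is a complete intersection with Hilbert polynomial
  $H^{(r)}(q)$;
\item[\sf (ii)] $\Ann J_r$ has Hilbert polynomial $q^{d-d_r}H^{(r)}(q)$, and it
  is killed by every element of $A_1$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $\tilde J\subset\kk[z_1,\dots,z_l]$ be the ideal generated by the $z_i$
with $r\nmid a_i$. A monomial whose degree is not divisible by $r$ involves one
of these variables. Therefore $\tilde J$ maps onto $J_r$, and it contains every
$f_i$ with $r\nmid b_i$. It follows that
\[
  A/J_r=\kk[z_i: r\mid a_i]\big/(\bar f_i: r\mid b_i),
\]
where the bar denotes reduction modulo $\tilde J$. By \eqref{hilb}, the order of
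vanishing of $H$ at a primitive $r$-th root of unity is
$\#\{i: r\mid b_i\}-\#\{i: r\mid a_i\}$. So this presentation has as many
relations as generators. As $A/J_r$ is finite-dimensional, it is a complete
intersection, and \eqref{hilb} gives its Hilbert polynomial.

(ii) The polynomial $H^{(r)}$ is symmetric of degree $d_r$, so the first
assertion follows from Lemma~\ref{dual}. The second holds because
$A_1\subset J_r$.
\end{proof}

\begin{theorem}\label{obstr}
Keep the hypothesis of Proposition~\ref{quot}. Assume that $2d_r>d$, and set
$s=d-d_r$.
\begin{itemize}
\item[\sf (i)] $A$ does not have the SLP.
\item[\sf (ii)] Suppose in addition that
\begin{equation}\label{shape}
  h_j\le h_s\ \text{ for } j<s,\qquad h_j\ge h_s\ \text{ for } s\le j\le d-s .
\end{equation}
Then $A$ has neither the WLP nor the HLP, and it contains no element of strong
Lefschetz Jordan type.
\end{itemize}
Condition \eqref{shape} holds whenever $H$ is unimodal.
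\end{theorem}

\begin{proof}
1. Put $t=d-2s$, so that $t\ge1$. By Proposition~\ref{quot}(ii), there is a
nonzero element of $A_s$ killed by all of $A_1$. Hence, for any $\ell\in A_1$,
neither of the maps
\[
  \ell:A_s\to A_{s+1},\qquad \ell^t:A_s\to A_{d-s}
\]
is injective. This proves (i). Under \eqref{shape}, the WLP would make the first
map injective, and the HLP would make the second one injective.

2. Let $z$ lie in the maximal ideal, and let $\ell$ be its component of degree
$1$. Then $z^tA_{\ge s}\subset A_{\ge d-s}$, and the projection of
$z^tA_{\ge s}$ to $A_{d-s}$ is $\ell^tA_s$. This is a proper subspace, by step~1
and the equality $h_s=h_{d-s}$. Consequently,
\[
  \rk z^t\le \dim A_{<s}+\dim A_{\ge d-s}-1=h_s+2\sum_{j<s}h_j-1 .
\]
On the other hand, \eqref{shape} gives $\beta_c=t+1+2\,\#\{j<s\mid h_j\ge c\}$
for $1\le c\le h_s$. If $z$ were of strong Lefschetz Jordan type, we would get
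\[
  \rk z^t\ge\sum_{c=1}^{h_s}(\beta_c-t)=h_s+2\sum_{j<s}h_j ,
\]
where the equality uses $h_j\le h_s$ for $j<s$. This is a contradiction.

3. The last assertion follows from the symmetry of $H$.
\end{proof}

\section{The case of Almkvist polynomials}

The polynomials $e_i(x_1^m,\dots,x_n^m)$ have no common zero other than the
origin. Hence $A(m,n)$ is a complete intersection with $a_i=i$ and $b_i=mi$. Its
Hilbert polynomial is $H_{m,n}$, and $d=(m-1)n(n+1)/2$.

We use the following result only to verify condition \eqref{shape}. It is proved
in \cite{Al} for $m\le 19$ and $m=101$, and in \cite{MSZ} in general.

\begin{theorem}[\cite{Al,MSZ}]\label{unim}
If $m$ is odd and $n\ge 11$, then $H_{m,n}$ is unimodal.
\end{theorem}

\begin{theorem}\label{main}
Let $m\ge3$ be odd and let $n=2k$. Let $A$ be any complete intersection with
Hilbert polynomial $H_{m,n}$, for instance $A(m,n)$. Then
\begin{itemize}
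\item[\sf (i)] $A$ contains an ideal that is killed by $A_1$ and has Hilbert
  polynomial $q^{(m-1)k^2}H_{m,k}(q^2)$;
\item[\sf (ii)] $A$ does not have the SLP;
\item[\sf (iii)] if $n\ge12$, then $A$ has neither the WLP nor the HLP, and it
  contains no element of strong Lefschetz Jordan type.
\end{itemize}
In particular, each of {\rm (C1), (C3), (C4)} fails for every odd $m\ge 3$ and
infinitely many $n$.
\end{theorem}

\begin{proof}
Take $r=2$. Since $m$ is odd, $mi$ is even exactly when $i$ is. Therefore
$H_{m,n}(-1)\ne0$ and
\[
  H^{(2)}(q)=\prod_{i=1}^k\frac{1-q^{2mi}}{1-q^{2i}}=H_{m,k}(q^2).
\]
We have $d=(m-1)k(2k+1)$ and $d_2=(m-1)k(k+1)$. Hence
\[
  d-d_2=(m-1)k^2,\qquad 2d_2-d=(m-1)k>0 .
\]
Now (i) follows from Proposition~\ref{quot}, (ii) from Theorem~\ref{obstr}(i),
and (iii) from Theorems~\ref{obstr}(ii) and \ref{unim}.
\end{proof}

All coefficients of $H_{m,k}$ are positive. So for $n\ge 12$ the maps
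$\ell:A_j\to A_{j+1}$ fail to have maximal rank for every even $j$ with
$(m-1)k^2\le j<d/2$.

\begin{remark}
For $A=A(m,2k)$, the quotient by $J_2$ has a direct description. The substitution
\[
  (x_1,\dots,x_{2k})\mapsto(y_1,-y_1,\dots,y_k,-y_k)
\]
sends $e_{2i-1}$ to $0$ and $e_{2i}$ to $(-1)^ie_i(y_1^2,\dots,y_k^2)$. As $m$
is odd, it sends the defining relations of $A(m,2k)$ to $0$ and to
$(-1)^ie_i(y_1^{2m},\dots,y_k^{2m})$. We obtain a surjection of $A(m,2k)/(e_1)$
onto a copy of $A(m,k)$ with all degrees doubled.
\end{remark}

The hard Lefschetz theorem and Theorem~\ref{main}(ii) yield the following.

\begin{corollary}
Let $m\ge3$ be odd and let $n$ be even. There is no compact K\"ahler manifold
with Poincar\'e polynomial $H_{m,n}(q^2)$ whose real cohomology ring is a
complete intersection.
\end{corollary}

\begin{example}
Here is a counterexample to (C3) and (C4) that does not depend on
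Theorem~\ref{unim}. Let $m=3$ and $n=8$, so that $d=72$ and $s=32$. The first half
of the coefficients of $H_{3,8}=\prod_{i=1}^8(1+q^i+q^{2i})$ is given in Table~1.
The polynomial is not unimodal, but it satisfies \eqref{shape}. Hence
Theorem~\ref{obstr}(ii) applies to $A(3,8)$.
\end{example}

\begin{table}[htb]
\caption{The Hilbert function of $A(3,8)$}
\begin{tabular}{c|rrrrrrrr}
 $j$ & \multicolumn{8}{c}{$h_j$}\\ \hline\hline
 $0,\dots,7$   & 1 & 1 & 2 & 2 & 4 & 5 & 7 & 9\\
 $8,\dots,15$  & 13 & 15 & 20 & 23 & 30 & 34 & 42 & 48\\
 $16,\dots,23$ & 58 & 64 & 75 & 82 & 95 & 103 & 116 & 124\\
 $24,\dots,31$ & 138 & 145 & 158 & 165 & 178 & 183 & 194 & 197\\
 $32,\dots,36$ & 207 & 207 & 214 & 213 & 217 & & & \\ \hline
\end{tabular}
\end{table}

Other roots of unity give nothing further.

\begin{proposition}\label{only}
The polynomial $H_{m,n}$ satisfies the hypotheses of Theorem~\ref{obstr}{\sf (i)}
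only if $r=2$, $m$ is odd, and $n$ is even.
\end{proposition}

\begin{proof}
Put $k=\lfloor n/r\rfloor$ and $g=\gcd(m,r)$. The order of vanishing of $H_{m,n}$
at a primitive $r$-th root of unity is $\lfloor gn/r\rfloor-k$. If it is zero,
then $k=0$ or $g=1$. In the first case $d_r=0$. So assume that $k\ge1$ and $g=1$.
Then $d_r=(m-1)rk(k+1)/2$, and the inequality $2d_r>d$ reads
$2rk(k+1)>n(n+1)$. Since $n\ge rk$, it implies $(r-2)k<1$. Thus $r=2$ and $m$ is
odd. The inequality fails for $n=2k+1$.
\end{proof}

\section{The orientation of $A(m,n)$ and its cumulants}

From now on $\kk=\RR$, $A=A(m,n)$, and $\ell=e_1$. The number $m\ge2$ is arbitrary
but fixed. Write $p_a=x_1^a+\dots+x_n^a$. By Newton's identities, the defining
ideal of $A$ is generated by $p_m,p_{2m},\dots,p_{nm}$. Set
$\Delta=\prod_{i<j}(x_i-x_j)$. For a symmetric polynomial $f$, let $\int f$ be
the coefficient of
\[
  x_1^{nm-1}x_2^{(n-1)m-1}\cdots x_n^{m-1}
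\]
in $f\Delta$. Equivalently, $\int f$ is the coefficient in $f$ of the Schur
polynomial $s_\lambda$, where $\lambda=(m-1)\cdot(n,n-1,\dots,1)$.

\begin{lemma}
The linear form $\int$ induces an orientation of $A$, and $\int\ell^d>0$.
\end{lemma}

\begin{proof}
We have $|\lambda|=d$, and $\int \ell^d$ is the number of standard tableaux of
shape $\lambda$. The number $\int p_{jm}f$ is a sum of coefficients of $f\Delta$.
They are taken at the exponent vectors obtained from $(nm-1,\dots,m-1)$ by
lowering one entry by $jm$. Such a vector has a negative entry or two equal
entries. Since $f\Delta$ is an alternating polynomial, $\int p_{jm}f=0$.
\end{proof}

Introduce variables $t_1,t_2,\dots$ with $\deg t_a=a$, and write
$\pa_a=\pa/\pa t_a$ and $\pa=\pa_1$. The polynomial
\[
  \tau=\int\exp\Bigl(\sum_{a\ge1}t_ap_a\Bigr)
\]
is homogeneous of degree $d$, and $\tau(1,0,0,\dots)>0$. Consider the linear form
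\begin{equation}\label{En}
  E_n(f)=\int f\exp(\ell)\Big/\int\exp(\ell) .
\end{equation}
The joint cumulants of the $p_a$ with respect to $E_n$ are the numbers
\[
  \kappa_{a_1\dots a_\nu}=(\pa_{a_1}\cdots\pa_{a_\nu}\log\tau)(1,0,0,\dots).
\]
To describe their growth, put
\[
  \Phi(y)=(y-m+1)(y+1)^{m-1},\qquad \varphi=\Phi^{1/m}=y+O(y^{-1}).
\]
For a Laurent series $g$ in $y^{-1}$, let $g_+$ be its polynomial part and
$\res g$ the coefficient of $y^{-1}$. The same notation is used for
pseudo-differential operators, with $\pa$ in place of $y$.

\begin{proposition}\label{cum}
Fix $a_1,\dots,a_\nu$ and let $n\to\infty$. Then
\begin{itemize}
\item[\sf (i)] $\kappa_{a_1\dots a_\nu}=O(n^{a_1+\dots+a_\nu+2-\nu})$;
\item[\sf (ii)] $n^{-a-b}\kappa_{ab}$ tends to
  $C_{ab}:=\res\bigl(\varphi^a\,\frac{d}{dy}(\varphi^b)_+\bigr)$.
\end{itemize}
\end{proposition}

Estimates of type (i) are well known for characters of symmetric groups, see
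\cite{Sn}. We give a direct proof. Its first step is the standard construction
of Wronskian solutions of the Gelfand--Dickey hierarchy \cite{Di}, and its last
step is a passage to the dispersionless limit, as in \cite{TT}.

\begin{proof}
1. Define polynomials $S_j$ by $\exp(\sum t_az^a)=\sum S_jz^j$, with $S_j=0$ for
$j<0$. Then $\pa_aS_j=\pa^aS_j=S_{j-a}$. Put $\psi_j=S_{jm-1}$ for $1\le j\le n$.
Expanding $\Delta$ as a determinant, we see that $\tau$ is, up to sign, the
Wronskian of $\psi_1,\dots,\psi_n$ with respect to $t_1$. Let
\[
  K=\pa^n-(\pa\log\tau)\,\pa^{n-1}+\cdots
\]
be the monic differential operator of order $n$ that kills all $\psi_j$. Its
coefficients lie in $\RR[t_1,t_2,\dots][\tau^{-1}]$. Any differential operator
that kills all $\psi_j$ is divisible by $K$ on the right. Set $R=K\pa K^{-1}$.

Differentiating $K\psi_j=0$, we find that $(\pa_aK)+K\pa^a$ kills all $\psi_j$.
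Hence $(\pa_aK)K^{-1}+R^a$ is a differential operator. Since $(\pa_aK)K^{-1}$ has
negative order, it equals $(R^a)_+-R^a$. This gives
\begin{equation}\label{lax}
  \pa\,\pa_a\log\tau=\res R^a,\qquad \pa_bR=[(R^b)_+,R].
\end{equation}
Moreover, $K\pa^m$ kills all $\psi_j$. So $L=R^m$ is a differential operator,
\[
  L=\pa^m+u_2\pa^{m-2}+\dots+u_m .
\]

2. Restrict to the axis $t_1=t$, $t_2=t_3=\dots=0$. There $\psi_j$ is a nonzero
multiple of $t^{jm-1}$, so that $K=t^{-n}\prod_{j=1}^n(t\pa-jm+1)$. Applying both
sides of $LK=K\pa^m$ to powers of $t$, we obtain
\[
  L=t^{-m}\bigl(t\pa-(m-1)(n+1)\bigr)\prod_{j=0}^{m-2}(t\pa+n-j).
\]
Therefore $u_j=\gamma_j(n)\,t^{-j}$ on the axis, where $\gamma_j(n)$ is a
polynomial in $n$ of degree at most $j$. If $\bar\gamma_j$ is its coefficient of
$n^j$, then $y^m+\sum_j\bar\gamma_jy^{m-j}=\Phi(y)$.

3. The coefficients of $R^a=L^{a/m}$ are polynomials in the $\pa^iu_j$, and these
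polynomials do not depend on $n$. Give $\pa^iu_j$ the {\it weight\/} $i+j$ and the
{\it order\/} $i$, and extend both additively to monomials. By step~2, the value
at $(1,0,0,\dots)$ of a monomial of weight $w$ and order $\rho$ is a polynomial in
$n$ of degree at most $w-\rho$. Its coefficient of $n^{w-\rho}$ is found by
substituting $u_j=\bar\gamma_jt^{-j}$ and then $t=1$.

The polynomial $\res R^a$ has weight $a+1$. By \eqref{lax},
$\pa_bL=[(R^b)_+,L]$. Hence $\pa_bu_j$ has weight $j+b$, and all its monomials
have positive order. It follows that
\[
  \pa\,\pa_{a_1}\cdots\pa_{a_\nu}\log\tau
  =\pa_{a_2}\cdots\pa_{a_\nu}\res R^{a_1}
\]
is a sum of monomials of weight $w=a_1+\dots+a_\nu+1$ and of order at least
$\nu-1$. By homogeneity, $\pa_{a_1}\cdots\pa_{a_\nu}\log\tau$ restricts to
$\kappa_{a_1\dots a_\nu}t^{1-w}$ on the axis. So the value of the left-hand side
at $(1,0,0,\dots)$ is $(1-w)\kappa_{a_1\dots a_\nu}$. This proves (i).

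4. In particular, $-(a+b)\kappa_{ab}$ is the value of $\res[(R^b)_+,R^a]$. The
terms of order one in this commutator form the Poisson bracket $F_yG_t-F_tG_y$,
where $F$ and $G$ are the parts of order zero in the symbols of $(R^b)_+$ and
$R^a$. After the substitution $u_j=\bar\gamma_jt^{-j}$, we have
$F=t^{-b}f(ty)$ and $G=t^{-a}g(ty)$, with $f=(\varphi^b)_+$ and $g=\varphi^a$. At
$t=1$ the bracket equals $-af'g+bfg'$. Since $\res (fg)'=0$, its residue is
$-(a+b)\res(f'g)$. This proves (ii).
\end{proof}

\section{The Lefschetz forms of fixed degree}

We first determine the sign of the limiting covariance. The proof is a variant of
the classical area theorem for univalent functions.

\begin{proposition}\label{neg}
Let $(c_a)_{a\ge1}$ be real numbers, almost all zero. Then
$\sum C_{ab}c_ac_b\le0$, and equality holds only if $c_a=0$ for all $a$ not
divisible by $m$.
\end{proposition}

\begin{proof}
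Put $g=\sum c_a\varphi^a$, so that $\sum C_{ab}c_ac_b=\res(g\,g_+')$. The function
$\varphi$ is holomorphic outside the segment $[-1,m-1]$. Its boundary values on
the two sides of the segment are $e^{\pm\pi i/m}|\Phi(y)|^{1/m}$. The substitution
\[
  y=\frac{m-2}{2}+\frac m4\,(w+w^{-1})
\]
identifies the complement of the segment with the domain $|w|>1$. There
$g=\sum_jg_jw^j$, where the $g_j$ are real and vanish for large positive $j$. As
$g_+=g_0+\sum_{j>0}g_j(w^j+w^{-j})$, we obtain
\begin{equation}\label{res}
  \res(g\,g_+')=\frac1{2\pi i}\oint g\,dg_+=\sum_{j>0}j\,g_j(g_{-j}-g_j).
\end{equation}

On the upper half of the circle $|w|=1$, the function $g$ is a polynomial in the
real quantity $|\Phi|^{1/m}$, and the same holds on the lower half. This quantity
is continuous, is smooth and piecewise monotone inside each arc, and vanishes at
both ends. Hence $g$ is absolutely continuous on the circle, and the integral of
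$\bar g\,dg$ over each arc is zero. Therefore
\[
  \sum_{j>0}j\,(g_j^2-g_{-j}^2)=\frac1{2\pi i}\oint_{|w|=1}\bar g\,dg=0 .
\]
(For the first equality, replace $\bar g$ by its Fej\'er means, which converge
uniformly, and apply monotone convergence to the terms $jg_{-j}^2$.) Adding half
of this relation to \eqref{res}, we get
\[
  \res(g\,g_+')=-\frac12\sum_{j>0}j\,(g_j-g_{-j})^2\le0 .
\]
If equality holds, then $g$ is real on the circle. This means that the polynomial
$\sum c_a\sin(\pi a/m)X^a$ vanishes on an interval, and the assertion follows.
\end{proof}

Call a partition {\it admissible\/} if none of its parts is divisible by $m$.
Define a symmetric bilinear form on $A$ by $B(u,v)=E_n(uv)$, with $E_n$ as in
\eqref{En}.

\begin{lemma}\label{gauss}
Fix $i$. For all large $n$, the form $B$ is non-degenerate on $A_{\le i}$. Its
signature there is $\sum_\mu(-1)^{l(\mu)}$, where $\mu$ runs over the admissible
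partitions of size at most $i$ and $l(\mu)$ is the number of parts.
\end{lemma}

\begin{proof}
Let $n\ge i$. Then the products $p_\mu=p_{\mu_1}p_{\mu_2}\cdots$, with $\mu$
admissible and $|\mu|\le i$, form a basis of $A_{\le i}$. So do the products
$\xi_\mu$, where $\xi_a=n^{-a}(p_a-\kappa_a)$. The first cumulants of the $\xi_a$
are zero. By Proposition~\ref{cum}, the second cumulants tend to $C_{ab}$ and the
higher ones tend to zero. Moments are polynomials in cumulants. Hence the matrix
$\bigl(B(\xi_\mu,\xi_{\mu'})\bigr)$ converges to
$\bigl(E(\xi_\mu\xi_{\mu'})\bigr)$, where $E$ is the linear form on the
polynomial ring $\RR[\xi_a: a\le i,\ m\nmid a]$ given by
\[
  E\Bigl(\exp\sum s_a\xi_a\Bigr)=\exp\Bigl(\frac12\sum C_{ab}s_as_b\Bigr).
\]
It suffices to prove the assertion for this limit.

By Proposition~\ref{neg}, the matrix $(C_{ab})$, with $a,b\le i$ not divisible by
$m$, is negative definite. The Gram--Schmidt process gives new variables $\eta_a$
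with covariance matrix minus the identity, where $\eta_a$ is a linear combination
of the $\xi_b$ with $b\le a$. Define monic polynomials $T_j$ of degree $j$ by
$\exp(s\eta+s^2/2)=\sum T_j(\eta)s^j/j!$. Then
$E\bigl(T_j(\eta_a)T_{j'}(\eta_a)\bigr)=(-1)^jj!\,\delta_{jj'}$. If $\mu$ has
$j_a$ parts equal to $a$, put $T_\mu=\prod_aT_{j_a}(\eta_a)$. The $T_\mu$ with
$|\mu|\le i$ span the same space as the $\xi_\mu$ with $|\mu|\le i$. They are
pairwise orthogonal, and $E(T_\mu^2)$ has the sign $(-1)^{l(\mu)}$.
\end{proof}

\begin{theorem}\label{stable}
Fix $m\ge2$ and $N\ge 0$. The following holds for all sufficiently large $n$ and
all $i\le N$.
\begin{itemize}
\item[\sf (i)] The map $e_1^{d-2i}:A(m,n)_i\to A(m,n)_{d-i}$ is bijective.
\item[\sf (ii)] Consider the admissible partitions of $i$ with no part equal to
  $1$. The positive index of $Q_i$ on $P_i$ is the number of those with an even
  number of parts, and the negative index is the number of those with an odd
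  number of parts.
\end{itemize}
\end{theorem}

\begin{proof}
1. Take $n\ge N$ so large that $d\ge2N$ and Lemma~\ref{gauss} holds for all
$i\le N$. Assume by induction that (i) is true in the degrees below $i$. Then
$A_j=\ell A_{j-1}\oplus P_j$ for $j\le i$, and hence
\[
  A_{\le i}=\bigoplus_{j=0}^i U_j,\qquad U_j=\bigoplus_{a=0}^{i-j}\ell^aP_j .
\]
If $u\in P_j$ and $v\in P_{j'}$ with $j>j'$, then $\ell^{d-j-j'}uv=0$. So the
spaces $U_j$ are orthogonal for $B$. Up to a positive factor, the restriction of
$B$ to $U_j$ is the tensor product of $Q_j|_{P_j}$ and the matrix
\[
  M_{D,c}=\Bigl(\frac1{(D-a-b)!}\Bigr)_{0\le a,b\le c},\qquad D=d-2j,\quad c=i-j .
\]
Since $B$ is non-degenerate on $A_{\le i}$, the form $Q_i$ is non-degenerate on
$P_i=U_i$. It is also non-degenerate on the orthogonal subspace $\ell A_{i-1}$, by
the induction hypothesis. This proves (i).

2. Reversing the columns of $M_{D,c}$ gives the Jacobi--Trudi matrix of the
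rectangle with $c+1$ rows of length $D-c$, in which the $j$-th complete symmetric
function is replaced by $1/j!$. Its determinant is the inverse of the product of
the hook lengths. So $\det M_{D,c}$ has the sign $(-1)^{c(c+1)/2}$. Applying this
to the leading principal minors, we see that the signature of $M_{D,c}$ is $1$ for
even $c$ and $0$ for odd $c$.

Let $\sigma_j$ be the signature of $Q_j$ on $P_j$. Step~1 and Lemma~\ref{gauss}
now give
\[
  \frac1{1-q^2}\sum_{j\le N}\sigma_jq^j\equiv
  \frac1{1-q}\prod_{m\nmid a}\frac1{1+q^a}\pmod{q^{N+1}} .
\]
Thus $\sigma_i$ is the coefficient of $q^i$ in
$\prod_{a\ge2,\ m\nmid a}(1+q^a)^{-1}$. Likewise, $\dim P_i=h_i-h_{i-1}$ is the
coefficient of $q^i$ in $\prod_{a\ge2,\ m\nmid a}(1-q^a)^{-1}$. Together these two
statements give (ii).
\end{proof}

For $m=2$, all parts of an admissible partition are odd, and
Theorem~\ref{stable}(ii) becomes the usual Hodge--Riemann relations. For even
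$m\ge4$, the partitions that occur in degree $5$ are $(5)$ and $(3,2)$.

\begin{corollary}
If $m\ge4$ is even and $n$ is large, then $P_5$ is two-dimensional and $Q_5$ is
indefinite on it. In particular, {\rm (C5)} is false, and so is any variant of it
that requires the Lefschetz forms to be definite on the primitive subspaces.
\end{corollary}

The kernel found in Theorem~\ref{main} begins in degree $(m-1)n^2/4$, far beyond
the range of Theorem~\ref{stable}. By Proposition~\ref{only}, the method of
Section~2 excludes no further pair $(m,n)$. This leaves the following problem,
which contains (C2).

\begin{question}
Does $A(m,n)$ have the strong Lefschetz property whenever $m$ is even or $n$ is
odd?
\end{question}

\end{document}
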